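\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Mutation equivalence of plabic graphs is not local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every planar bicolored (plabic) graph has a quiver, and Postnikov's moves change this quiver by mutations. M.~Shapiro conjectured that, conversely, plabic graphs with mutation equivalent quivers are related by moves from a short list. Casals recently found a counterexample. We show that the conjecture cannot be rescued by adding moves that mutate a bounded number of faces, even if the intermediate graphs may be drawn on a fixed surface of higher genus. More precisely, for all $r$ and $t$ we construct two plabic graphs with mutation equivalent quivers such that every passage from one quiver to the other, in steps that mutate at most $r$ different vertices, visits a quiver containing $K_{t,t}$. We also show that one mutation class can contain the quivers of exponentially many reduced plabic graphs, no two of which are related by the conjectured moves.
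\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When combinatorial diagrams encode an algebraic object, one hopes for a short list of local moves that relates any two diagrams of the same object. Reduced plabic graphs are a model case. Postnikov~\cite{Pos} proved that his moves connect all the reduced graphs of a given positroid cell. Balitskiy and Wellman~\cite{BW} proved that the relations among these moves are local too, being generated by cycles of length 4, 5, and 10. For the top cell, Olarte and Santos~\cite{OS} determined the homotopy type of the poset that records all higher relations.

A plabic graph $P$, reduced or not, also encodes a cluster algebra, through a quiver $Q(P)$ on its internal faces. A square move mutates this quiver at a vertex with at most four arrows. Most other mutations destroy planarity, so it is natural to ask whether they are ever needed to get from one plabic graph to another. M.~Shapiro conjectured that they are not. His conjecture is one of the combinatorial ingredients in the program of Fomin, Pylyavskyy, Shustin, and Thurston~\cite{FPST} relating quiver mutation to plane curve singularities. It has been tested against two lists of moves.
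\begin{itemize}
\item The first consists of Postnikov's moves and the attachment or removal of a tail. It does not suffice, since it fails to relate certain graphs with isomorphic quivers~\cite[Remark~6.10]{FPST}.
\item The second adds the \emph{switch}, which turns over a part of the graph. The amended conjecture is~\cite[Conjecture~6.17]{FPST}. Casals~\cite{Cas} recently disproved it, using two plabic graphs whose links have different HOMFLY polynomials.
\end{itemize}

A single counterexample shows that a move is missing from the list. It leaves open whether a longer list would work, or whether it would help to let the intermediate graphs leave the plane. Our main theorem answers both questions in the negative. To state it, we use a generous notion of a move.

\begin{definition}\label{step}
An \emph{$r$-step} applies to a quiver a sequence of mutations, of any length, that uses at most $r$ different vertices. The result may then be replaced by an isomorphic quiver, and all its arrows may be reversed.
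\end{definition}

Every move in the two lists acts on the quiver by a $1$-step. So does any redrawing of a plabic graph that preserves its quiver. We say that a quiver \emph{contains $K_{t,t}$} if its underlying undirected graph has this complete bipartite graph as a subgraph.

\begin{theorem}\label{main}
For all positive integers $r$ and $t$ there are plabic graphs $P$ and $P'$, with $O\big(r(r+t)^2\big)$ internal faces, such that
\begin{enumerate}
\item the quivers $Q(P)$ and $Q(P')$ are mutation equivalent;
\item in every chain of $r$-steps $Q(P)=Q_0,Q_1,\ldots,Q_s=Q(P')$, some $Q_i$ contains $K_{t,t}$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the quivers that occur inside a step. The graph $K_{t,t}$ has a $K_t$ minor, and for $t\ge2$ Euler's formula shows that its genus is at least $(t-2)^2/4$. Hence the theorem has the following consequences.

\begin{corollary}\label{cor}
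Fix $r$. Mutation equivalent quivers of plabic graphs cannot always be joined by $r$-steps within
\begin{enumerate}
\item the quivers of plabic graphs, or even all planar quivers;
\item the quivers that can be drawn on a fixed surface;
\item the quivers that exclude a fixed minor.
\end{enumerate}
Moreover, there is $c_r>0$ such that, for arbitrarily large $N$, some such pair of quivers on $N$ vertices can be joined by $r$-steps only through a quiver of genus at least $c_rN$.
\end{corollary}

The graphs in Theorem~\ref{main} are not reduced, and we do not know whether they can be chosen reduced. For reduced graphs we prove the following quantitative failure of the amended conjecture.

\begin{theorem}\label{reduced}
For every $k\ge1$ there are more than $2^{k-1}$ reduced plabic graphs, each with $19k$ internal faces, whose quivers are mutation equivalent and no two of which are related by Postnikov's moves, tail moves, and switches.
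\end{theorem}

Section~\ref{prelim} gives the definitions, and Section~\ref{wheels} proves Theorem~\ref{reduced}, with the check of reducedness left to the appendix. The proof of Theorem~\ref{main} uses two tools. The first, in Section~\ref{detect}, concerns a vertex with many incoming and many outgoing arrows. One mutation there creates a complete bipartite graph. We show that, under a simple condition, later mutations can remove this graph only by bringing back the original cluster variable. This relies on results of Nagao~\cite{Nag}, Cao and Li~\cite{CL}, and Fu and Gyoda~\cite{FG}, among others. The second tool, in Section~\ref{cycle}, is the cluster $R$-matrix of Inoue, Lam, and Pylyavskyy~\cite{ILP}, which we apply in a setting where it changes the quiver. In Section~\ref{proofmain} we arrange for the $R$-matrix of a long cycle to create one complete bipartite graph, and for one more mutation to cancel it. No short part of the cycle can take part in this cancellation.

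\section{Plabic Graphs and Their Quivers}\label{prelim}

A \emph{quiver} is a finite directed multigraph without loops or directed 2-cycles. We write $b_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$. The \emph{mutation} $\mu_v$ adds an arrow $i\to j$ for each path $i\to v\to j$, reverses the arrows at $v$, and cancels opposite arrows in pairs. It is an involution, and it commutes with reversing all arrows. Two quivers are \emph{mutation equivalent} if they are related by mutations and an isomorphism.

A \emph{sequence in $U$} is a finite sequence of mutations at vertices of the set $U$. The next fact follows by induction on the length of the sequence.

\begin{fact}\label{increment}
Let $x,y\notin U$. The amount by which a given sequence in $U$ changes $b_{xy}$ depends only on the arrows inside $U$ and the arrows joining $x$ and $y$ to $U$. If $x$ has no neighbor in $U$, then no arrow at $x$ changes.
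\end{fact}

We follow the conventions of~\cite[Section~6]{FPST}.

\begin{definition}
A \emph{plabic graph} $P$ is a finite connected graph embedded in a disk, with vertices colored black and white, whose interior vertices have degree three and whose boundary vertices have degree one. A face is \emph{internal} if it does not touch the boundary of the disk. If there are several internal faces, each must be separated from another one by an edge whose ends have different colors.

The vertices of $Q(P)$ are the internal faces. Each edge that has ends of different colors and separates two internal faces is crossed by an arrow, with the black end on its right. Opposite arrows are then cancelled in pairs.
\end{definition}

The following is all that we need to know about the moves.

\begin{fact}[{\cite[Section~6]{FPST}}]\label{moves}
A square move mutates $Q(P)$ at a vertex incident to at most four arrows. The black and white trivalent moves, the tail moves, and the switch do not change $Q(P)$ up to isomorphism.
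\end{fact}

We will describe our plabic graphs by drawing their quivers. Call a drawing of a quiver in the plane \emph{oriented} if it has no crossings and each bounded face lies either to the right of all arrows on its boundary or to the left of all of them. The next lemma is a standard use of planar duality (cf.~\cite[Section~3]{FIL}). We give a specific construction because the appendix refers to it.

\begin{lemma}\label{realize}
A connected quiver $Q$ with at least two vertices and an oriented drawing is the quiver of a plabic graph.
\end{lemma}

\begin{proof}
Put a vertex in each bounded face, black if the face lies to the right of its arrows and white otherwise. Surround the drawing by a simple closed curve, the \emph{collar}, that follows the boundary of the unbounded face. For each side of an arrow that borders the unbounded face, put a vertex on the collar, called a \emph{cap}. Color it black for a right side and white for a left side. Cross each arrow by an edge joining the vertices on its two sides.

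Between any two consecutive caps, put eight more vertices on the collar, with alternating colors. Join each of them to the boundary of a large disk by an edge, called a \emph{leg}. Finally, split each vertex of degree greater than three into a trivalent tree of the same color.

The internal faces of the resulting graph correspond to the vertices of $Q$. The edges that cross the arrows of $Q$ give back those arrows. Every other edge has ends of one color or borders a face that is not internal, so it gives no arrow.
\end{proof}

\section{Wheels in Reduced Plabic Graphs}\label{wheels}

Let $W$ be the quiver with a hub $h$ and rim vertices $1,\ldots,6$, read modulo 6, with arrows
\[
i\to h \quad (i\text{ odd}),\qquad h\to i\ \text{ and }\ i\to i\pm1\quad(i\text{ even}).
\]
Its drawing as a wheel is oriented. Mutation at $h$ adds an arrow from each odd vertex to each even vertex, and six of these nine arrows cancel the rim. Thus $\mu_h(W)$ consists of the three directed triangles
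\[
h\to i\to i+3\to h\qquad(i=1,3,5),
\]
which share only the hub. This quiver has an oriented drawing too, with the rim vertices in a different cyclic order. In both drawings every rim vertex borders the unbounded face.

\begin{proof}[Proof of Theorem~\ref{reduced}]
Attach two leaves to each rim vertex of $W$, obtaining a quiver with 19 vertices. Take $k$ copies in a row, and add an arrow from vertex $1$ of each copy to vertex $2$ of the next. For $S\subseteq\{1,\ldots,k\}$, let $Q_S$ be the result of mutating at the hubs of the copies in $S$. These $2^k$ quivers are mutation equivalent and have oriented drawings. Lemma~\ref{realize} gives plabic graphs $P_S$ with $Q(P_S)=Q_S$, and they are reduced by Lemma~\ref{isreduced}.

In $Q_S$ each hub has six neighbors and each rim vertex has at least five. The only vertices with at most four arrows are therefore the leaves, and mutation at a leaf just reverses its arrow. By Fact~\ref{moves} and induction, no sequence of moves and switches starting at $P_S$ changes the underlying graph of the quiver.

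In this graph the cycles lie in $k$ pieces, which are joined in a row by bridges. A piece has nine edges if its index is in $S$, and twelve otherwise. So the underlying graph determines $S$ up to reversing the row, and there are more than $2^{k-1}$ classes.
\end{proof}

\section{Detecting Mutations}\label{detect}

The proof above only had to consider one mutation at a time. An $r$-step is harder to control, since it may pass through very complicated quivers and return to a simple one. In this section we show that the final quiver still records which cluster variables were exchanged.

\begin{definition}
Let $U$ be a set of vertices and let $v\in U$. A vertex $p\notin U$ is an \emph{in-probe} at $v$ if the only arrow between $p$ and $U$ is a single arrow $p\to v$. A vertex $q\notin U$ is an \emph{out-probe} at $v$ if the only arrow between $q$ and $U$ is a single arrow $v\to q$.
\end{definition}

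We use the cluster algebra with principal coefficients of a quiver $Q$, in the conventions of~\cite{FZ4}. For each vertex $i$, add a frozen vertex $i^\circ$ and an arrow $i^\circ\to i$. The initial variables at $i$ and $i^\circ$ are $x_i$ and $y_i$. Fix a mutation sequence, and denote the final data by primes. The \emph{$c$-vector} of a vertex $k$ is $c_k=(b'_{i^\circ k})_i$. The final cluster variable at $k$ is
\begin{equation}\label{separation}
x'_k=x^{g_k}F_k(\hat y),\qquad \hat y_j=y_j\prod_i x_i^{b_{ij}},
\end{equation}
where the integer vector $g_k$ is its \emph{$g$-vector} and the polynomial $F_k$ is its \emph{$F$-polynomial}~\cite[Corollary~6.3]{FZ4}. For a sequence in $U$, the polynomials $F_k$ involve only the variables indexed by $U$, and $F_k=1$ for $k\notin U$. We need the following known results.

\begin{theorem}\label{known}
For every quiver $Q$ and every mutation sequence, the following hold.
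\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $c$-vector is nonnegative or nonpositive~\cite{DWZ}. A nonnegative one is the dimension vector of an indecomposable representation of $Q$ or its opposite \textup{(\cite[Section~8]{Nag}, \cite[Theorem~4]{NC})}. In particular, its support is connected in $Q$.
\item The scalar product $g_k\cdot c_l$ is $1$ if $k=l$ and $0$ otherwise~\cite[Theorem~1.2]{NZ}.
\item Each $x'_k$ is a Laurent polynomial in the initial variables. If the vertex $q$ is never mutated, it contains no negative power of $x_q$~\cite[Proposition~11.2]{FZ2}.
\item If $y_v$ does not occur in $F_k$, then some cluster contains both $x_v$ and $x'_k$~\cite[Section~3]{FG}.
\item If every two members of a set of cluster variables lie in a common cluster, then the whole set lies in a cluster~\cite[Section~7]{CL}.
\item The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph~\cite[Section~6]{CL}.
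\end{enumerate}
\end{theorem}

\begin{lemma}\label{probe}
Let $\mu$ be a sequence in $U$, and suppose that $v\in U$ has an out-probe. There is an integer $\delta\ge0$ such that $\mu$ increases $b_{pq}$ by $\delta$ for every in-probe $p$ and out-probe $q$ at $v$. If $\delta=0$, then some sequence in $U\setminus\{v\}$ turns $Q$ into a quiver isomorphic to $\mu(Q)$.
\end{lemma}

\begin{proof}
By Fact~\ref{increment}, the increase $\delta$ is the same for all pairs of probes. Fix an out-probe $q$. The frozen vertex $v^\circ$ is an in-probe at $v$, and initially it is not adjacent to $q$. Hence $\delta$ is the $v$-th coordinate of $c_q$.

For $i\notin U$, the vertex $i^\circ$ has no neighbor in $U$, so its arrows never change. Thus $c_q$ is supported on $U\cup\{q\}$, and its $q$-th coordinate is $1$. By~(a), the vector $c_q$ is nonnegative. In particular $\delta\ge0$.

Suppose that $\delta=0$. The support of $c_q$ is connected and does not contain $v$, which is the only neighbor of $q$ in $U$. So $c_q$ is the $q$-th standard basis vector. By~(b), the $q$-th coordinate of $g_k$ is zero for every $k\in U$.

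Now consider~\eqref{separation} for $k\in U$. Among the $\hat y_j$ with $j\in U$, only $\hat y_v$ involves $x_q$, and it does so with exponent $b_{qv}=-1$. Different monomials of $F_k$ give different monomials of $x'_k$, since they differ in the variables $y_j$. A monomial of $F_k$ divisible by $y_v$ would therefore put a negative power of $x_q$ into $x'_k$, contrary to~(c). Hence $y_v$ occurs in none of the $F_k$.

By~(d) and~(e), some cluster contains $x_v$ and all the $x'_k$. Clusters have equal size, so $x_v$ belongs to the final cluster. So do the $x_i$ with $i\notin U$. By~(f), the initial seed is joined to the final seed, up to relabeling, by mutations that exchange none of these variables. These mutations form a sequence in $U\setminus\{v\}$.
\end{proof}

\begin{corollary}\label{freeze}
Suppose that a sequence in $U$ turns $Q$ into a quiver that does not contain $K_{t,t}$, and that no sequence in a proper subset of $U$ gives an isomorphic result. Then no $v\in U$ has $t$ in-probes and $t$ out-probes that are pairwise nonadjacent in $Q$.
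\end{corollary}

\begin{proof}
Otherwise the minimality of $U$ gives $\delta>0$ in Lemma~\ref{probe}, and these probes span a $K_{t,t}$ in the final quiver.
\end{proof}

\section{Mutations Along a Cycle}\label{cycle}

The mutation sequence in this section is the cluster $R$-matrix of~\cite{ILP}. It preserves the quiver when every vertex off the cycle has as many arrows to the cycle as from it~\cite[Section~7]{GS}. Probes violate this condition, so we compute its effect on them directly.

Let $L\ge4$. Suppose that the full subquiver of $Q$ on $\{1,\ldots,L\}$ is the directed cycle $1\to2\to\cdots\to L\to1$, and that every other vertex adjacent to the cycle is a probe for this set. Say that an in-probe at $i$ has \emph{type $i^+$} and an out-probe at $j$ has \emph{type $j^-$}. Types are read modulo $L$.

\begin{lemma}\label{rmatrix}
The quiver $Q$ is mutation equivalent to the quiver obtained by the following changes.
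\begin{itemize}
\item Add one arrow from each probe of type $i^+$ to each probe of type $j^-$, whenever $j\not\equiv i-1\pmod L$, and cancel opposite arrows.
\item Then give each probe of type $i^+$ the new type $(i-1)^-$, and each probe of type $j^-$ the new type $(j+1)^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the types as $i^+$ with $1\le i\le L$ and $j^-$ with $0\le j\le L-1$. Let $\sigma$ mutate at $1,2,\ldots,L-2$, in this order.

\textbf{Step 1.} We compute $\sigma(Q)$. By induction on $k$, just before the mutation at $k$ the arrows at $k$ are single and are as follows.
\begin{itemize}
\item The incoming arrows come from $L$ and from the probes of types $1^+,\ldots,k^+$.
\item The outgoing arrows go to $k+1$, to $k-1$ if $k>1$, and to the probes of type $k^-$.
\end{itemize}
Indeed, this mutation gives each in-neighbor of $k$ an arrow to $k+1$ and reverses $k\to k+1$. If $k>1$, it also gives each in-neighbor an arrow to $k-1$. That arrow survives for type $k^+$, and in the other cases it cancels an arrow left by the previous mutation.

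At the last mutation the new arrow $L\to L-1$ cancels $L-1\to L$. So in $\sigma(Q)$ the arrows among $1,\ldots,L$ are
\[
1\to2\to\cdots\to L-2,\qquad L-1\to L-2\to L,
\]
and a probe $x$ is attached to these vertices as follows.
\[
\begin{array}{l|l}
\text{type of }x & \text{arrows after }\sigma\\ \hline
i^+,\ \ 1\le i\le L-1 & x\to i-1,\qquad L-2\to x,\qquad x\to L-1\\
L^+ & x\to L\\
j^-,\ \ 0\le j\le L-2 & x\to j,\qquad L\to x\\
(L-1)^- & L-1\to x
\end{array}
\]
In this table an arrow $x\to0$ is omitted, and opposite arrows cancel. Between probes, $\sigma$ adds one arrow from type $i^+$ to type $j^-$ exactly when
\begin{equation}\label{first}
1\le i\le j\le L-2.
\end{equation}

\textbf{Step 2.} Mutate at the nonadjacent vertices $L-1$ and $L$, and then exchange their names. The arrows among $1,\ldots,L$ are as before. A probe in the first row of the table gains an arrow $x\to L-2$, and its arrow $x\to L-1$ becomes $L\to x$. A probe in the third row gains an arrow $L-2\to x$, and its arrow $L\to x$ becomes $x\to L-1$. The second and fourth rows are exchanged. In every case, the arrows of $x$ are now those that the table lists for its new type. Between probes, these two mutations add one arrow from old type $i^+$ to old type $j^-$ exactly when
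\begin{equation}\label{second}
(i\le L-1\text{ and }j=L-1)\qquad\text{or}\qquad(i=L\text{ and }j\le L-2).
\end{equation}

\textbf{Step 3.} Apply $\sigma^{-1}$. By Step~1, used for the new types, this restores the cycle and gives every probe its new type. It also subtracts the arrows prescribed by~\eqref{first} from new type $(j+1)^+$ to new type $(i-1)^-$. In other words, it adds one arrow from old type $i^+$ to old type $j^-$ exactly when
\begin{equation}\label{third}
i\le L-1\text{ and }j\le i-2.
\end{equation}
Conditions \eqref{first}, \eqref{second}, and \eqref{third} are mutually exclusive. Together they cover exactly the pairs with $j\ne i-1$.
\end{proof}

\section{Distant Plabic Graphs}\label{proofmain}

We now build the quivers for Theorem~\ref{main}. To apply Corollary~\ref{freeze} along a whole chain of steps, we need a supply of probes that earlier steps cannot use up. Leaves will not do, since mutating a leaf turns an in-probe into an out-probe. We use the following gadget instead.

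\begin{definition}
A \emph{lock} on a vertex $x$ consists of three further vertices $\alpha,\beta,\gamma$, adjacent only to each other and to $x$, with arrows of one of the two forms
\begin{align*}
\text{(A)}\qquad&\alpha\rightrightarrows\beta,\qquad\beta\to\gamma\to\alpha,\qquad\beta\to x\to\alpha;\\
\text{(B)}\qquad&\alpha\to\beta,\qquad\alpha\to\gamma\to\beta,\qquad\beta\to x\to\alpha.
\end{align*}
\end{definition}

These are quivers of a triangulated annulus~\cite{FST}, in which $x$ is a boundary component with one marked point. In both forms, $x$ has exactly one arrow from the lock and one arrow to it.

\begin{lemma}\label{lock}
Mutation at a vertex of a lock on $x$ yields a lock on $x$, and changes no other arrows.
\end{lemma}

\begin{proof}
Mutation at $\gamma$ exchanges (A) and (B). In form (A), mutation at $\alpha$ or $\beta$ gives form (A) with the roles of $\alpha$ and $\beta$ exchanged. In form (B), mutation at $\alpha$ gives form (B) with $(\gamma,\alpha,\beta)$ in the roles of $(\alpha,\beta,\gamma)$. Mutation at $\beta$ gives form (B) with $(\beta,\gamma,\alpha)$ in these roles.
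\end{proof}

Fix $r$ and $t$, and put
\[
n=r+2,\qquad m=r+t,\qquad \ell=r+2t.
\]

\begin{definition}\label{pair}
The quiver $Q$ is built from a directed cycle $1\to2\to\cdots\to2n\to1$ and a \emph{hub} $z$ by adding the following vertices.
\begin{itemize}
\item For each even $i$, add $m$ vertices $x$ with arrows $z\to x\to i$, and $m$ vertices $x$ with arrows $i\to x\to z$. We call these the two kinds of \emph{connectors} at $i$. The connectors at the vertex $2$ are \emph{special}.
\item Put $\ell+1$ locks of form (A) on each special connector, and $\ell$ on each other connector.
\end{itemize}
The quiver $Q'$ has the same vertices, cycle, and locks. It is obtained from $Q$ by moving every connector as follows, with indices modulo $2n$:
\[
(z\to x\to i)\ \text{ becomes }\ (i-1\to x\to z),\qquad
(i\to x\to z)\ \text{ becomes }\ (z\to x\to i+1).
\]
\end{definition}

Both quivers have $1+2n+2mn+6m(n\ell+1)=O\big(r(r+t)^2\big)$ vertices. In $Q'$, each odd vertex of the cycle has $m$ connectors of each kind.

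\begin{lemma}\label{areplabic}
Both $Q$ and $Q'$ are quivers of plabic graphs.
\end{lemma}

\begin{proof}
The same drawing works for both. Draw the cycle as a circle with $z$ inside. At each cycle vertex $i$ that has connectors, draw the $2m$ paths between $i$ and $z$ side by side, with alternating directions. Order them so that, in the direction of the cycle, the first leads from $i$ to $z$ and the last from $z$ to $i$. Every bounded face is then bounded by a directed 4-cycle or by a directed 6-cycle
\[
z\to x\to i\to i+1\to i+2\to x'\to z.
\]

To draw a lock of form (A) on $x$, join $\alpha$ to $\beta$ by four curves in this order: an arrow, the path through $\gamma$, the other arrow, and the path through $x$. All four faces of this drawing, including the outside, are bounded by directed triangles. Insert it at $x$ into a bounded face of the main drawing. Reflect it if necessary, so that this face lies on the same side of the three new boundary arrows as of the old ones. The drawing remains oriented, and Lemma~\ref{realize} applies.
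\end{proof}

\begin{lemma}\label{equivalent}
The quivers $Q$ and $Q'$ are mutation equivalent.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{rmatrix} to the cycle of $Q$, whose probes are the connectors. They sit at even vertices, so the exception $j\equiv i-1$ never occurs. Thus each connector $p$ with $z\to p$ gains one arrow to each connector $q$ with $q\to z$, and the connectors become attached to the cycle as in $Q'$. Now mutate at $z$. This adds one arrow $q\to p$ for each such pair, which cancels $p\to q$. It also reverses the arrows at $z$. The result is $Q'$.
\end{proof}

Call a vertex of $Q$ \emph{free} if it belongs to a lock or is an odd vertex of the cycle. Let $\mathcal I$ be the set of quivers obtained from $Q$ by mutations at free vertices. Mutation at an odd vertex $i$ exchanges the path $i-1\to i\to i+1$ with the triangle $i-1\to i+1\to i\to i-1$. By Lemma~\ref{lock}, a member of $\mathcal I$ differs from $Q$ only by such exchanges and by the states of its locks. In particular, its connectors are pairwise nonadjacent, and they are joined to the hub and the cycle exactly as in $Q$.

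\begin{lemma}\label{closed}
Let $\widetilde Q\in\mathcal I$, and let $\mu$ be a sequence in a set of at most $r$ vertices. If $\mu(\widetilde Q)$ does not contain $K_{t,t}$, then it is isomorphic to a member of $\mathcal I$.
\end{lemma}

\begin{proof}
Choose a smallest set $U$ such that some sequence in $U$ turns $\widetilde Q$ into a quiver isomorphic to $\mu(\widetilde Q)$. Then $|U|\le r$. We use Corollary~\ref{freeze} three times to show that all vertices of $U$ are free.

Suppose that a connector $x$ lies in $U$. At least $\ell-r=2t$ of its locks are disjoint from $U$. Take the in-neighbor of $x$ from $t$ of these locks, and the out-neighbor of $x$ from $t$ others. These are pairwise nonadjacent probes at $x$, which is impossible. So $U$ contains no connector.

Call a connector \emph{clean} if none of its locks meets $U$. At most $r$ connectors are not clean, so every even vertex has at least $m-r=t$ clean connectors of each kind.

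Suppose that $z\in U$. Since $n>r$, some even vertex $i$ is not in $U$. The clean connectors at $i$ then supply $t$ in-probes and $t$ out-probes at $z$, which is impossible. So $z\notin U$.

Finally, suppose that an even vertex $i$ lies in $U$. Since $z\notin U$, the clean connectors at $i$ supply $t$ in-probes and $t$ out-probes at $i$. This is impossible as well.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ and $P'$ be the plabic graphs of Lemma~\ref{areplabic}. Part (1) is Lemma~\ref{equivalent}. For part (2), suppose that some chain of $r$-steps from $Q$ to $Q'$ avoids $K_{t,t}$. By Lemma~\ref{closed} and induction, each quiver in the chain is isomorphic to a member of $\mathcal I$, possibly with all arrows reversed. It therefore suffices to show that the underlying graph of $Q'$ is not isomorphic to that of any member of $\mathcal I$.

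In $Q'$ and in every member of $\mathcal I$, the special connectors are exactly the vertices with $2\ell+4$ neighbors. Indeed, the other connectors have $2\ell+2$ neighbors, the lock vertices have at most three, and the cycle vertices have at most $2m+4<2\ell+4$. The hub has $2mn\ge6(r+t)>2\ell+4$.

In a member of $\mathcal I$, two vertices are adjacent to all the special connectors, namely $z$ and $2$. In $Q'$, half of the special connectors are attached to the vertex $1$ and half to the vertex $3$, so only $z$ is adjacent to them all. Hence the underlying graphs are not isomorphic.
\end{proof}

\section{Open Questions}\label{questions}

\begin{enumerate}[wide, labelindent=0pt, label=\textbf{(\arabic*)}]

\item Is there an $r$ such that any two \emph{reduced} plabic graphs with mutation equivalent quivers are joined by $r$-steps through planar quivers? The graphs of Theorem~\ref{reduced} are joined by $1$-steps. A positive answer would give a local description of when two positroids have the same cluster type. One could then ask for the relations among these steps, extending~\cite{BW}.

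\item For fixed $r$, our examples on $N$ vertices force a $K_{t,t}$ with $t$ of order $\sqrt N$. Can $t$ be linear in $N$?

\item We measured a move by the number of vertices it mutates. One could instead allow any mutation equivalence that changes boundedly many arrows, however many vertices it uses. Our proof does not apply to such moves. Do they connect the planar quivers in every mutation class?
\end{enumerate}

\appendix
\section{The Wheel Graphs Are Reduced}

A \emph{strand} of a plabic graph is a maximal walk that turns left at white vertices and right at black vertices. By Postnikov's criterion~\cite[Theorem~13.2]{Pos}, a plabic graph is reduced if no strand is closed, no strand uses an edge twice, and no two strands traverse two common edges in the same order.

\begin{lemma}\label{isreduced}
The graphs $P_S$ of Section~\ref{wheels} are reduced.
\end{lemma}

\begin{proof}
We show that all strands are paths and that two strands share at most one edge. We use the terminology from the proof of Lemma~\ref{realize}. The three passages of strands through a trivalent vertex use three different pairs of edges. So two strands cannot share two consecutive edges, and two pieces of strands whose union is a forest share at most one edge.

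First consider the part of $P_S$ inside the collar, with the caps as its ends. Each component is a single edge, a vertex with three edges, or a hexagon with alternating colors and one further edge at each corner. In each component, every strand is a path between two different caps, and two strands share at most one edge. This is clear in the first two cases. In the hexagon, a strand enters at a corner, follows two sides, and leaves. It shares its four edges with four different strands.

Next consider the \emph{outer pieces}, the maximal parts of strands that use only legs and collar edges. A strand moving along the collar in a given direction turns onto the leg at vertices of one color, and passes the leg at vertices of the other color. The colors alternate, so it never passes two consecutive vertices with legs. This leaves two sorts of strands.
\begin{itemize}
\item A \emph{short} strand is a single outer piece from one leg to another. It visits at most five consecutive collar vertices.
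\item A \emph{long} strand consists of a path inside the collar between two different caps, with an outer piece at each end. Each outer piece visits only collar vertices within distance two of its cap, and ends with a leg.
\end{itemize}
Different caps are at distance at least nine along the collar, so all strands are paths.

The union of two outer pieces is a forest, so two short strands share at most one edge. Outer pieces of long strands at different caps are at distance at least five along the collar. A short strand therefore meets at most one outer piece of a given long strand, and shares at most one edge with it. Finally, the two long strands that turn at the same cap leave it along the collar on opposite sides. So two long strands can share edges only inside the collar, where they share at most one.
\end{proof}

\end{document}
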